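\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\minbsp}{\textsf{MinBSP}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}

\begin{document}
\title{Near-Optimal Binary Space Partitions in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary space partition (BSP) for $n$ disjoint triangles in $\RR^3$ cuts space recursively with planes until no open cell meets a triangle. Its size is the number of fragments into which the triangles are cut. The minimum size, $\opt$, ranges from $n$ to $\Theta(n^2)$ depending on the input. To our knowledge, no polynomial-time algorithm was known to approximate it within a factor of $o(n)$. We prove three results.

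\smallskip
(I) For every fixed $\eps>0$, a BSP of size $O(\opt^{1+\eps})$ and height $O(\log n)$ can be computed in deterministic polynomial time. Here $\opt$ is taken over BSPs with arbitrary planes and arbitrary height.

\smallskip
(II) Every BSP of size $s$ for triangles in $\RR^3$ can be replaced by one of size $O(s^{1+\eps})$ and height $O(\log s)$ in which each cell has $O(1)$ facets.

\smallskip
(III) Computing a BSP of minimum size is NP-hard, even for disjoint segments in the plane. (This was known for auto-partitions, where each cut must contain a fragment.)
\end{abstract}

\section{Introduction} \label{sec:intro}

Binary space partitions were introduced for hidden-surface removal~\cite{FKN80}, and are a standard tool in rendering, solid modeling, and collision detection. A scene is split by a plane, and the two parts are split recursively. An object that crosses a cutting plane is broken in two, and both the storage and the time needed to traverse the structure grow with the number of pieces. Paterson and Yao~\cite{PY90} began the theoretical study of how to keep this number small. The underlying optimization problem is the following.

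\begin{quote}
\minbsp: Given $n$ pairwise disjoint triangles in $\RR^3$, find a binary space partition that cuts them into the fewest fragments.
\end{quote}

They showed that $O(n^2)$ fragments always suffice and are sometimes necessary. This gives an $O(n)$-approximation, but it leaves open whether one can find a small BSP for a scene that has one. We show that one can, up to an arbitrarily small loss in the exponent.

\paragraph{Related work.}
Most of the literature concerns worst-case bounds; see the survey~\cite{T05}. Disjoint segments in the plane have a BSP of size $O(n\log n)$~\cite{PY90}, and the tight bound is $\Theta(n\log n/\log\log n)$~\cite{T03,T11}. In $\RR^3$, subquadratic bounds are known for special inputs, such as axis-parallel rectangles~\cite{PY92}, fat axis-parallel rectangles~\cite{AGrMV00}, and uncluttered scenes~\cite{dB00}. For arbitrary triangles, Agarwal, Guibas, Murali, and Vitter~\cite{AGuMV00} construct a BSP whose size is near-linear in $n$ plus the number of crossings between the projected edges. That number can be quadratic even if no triangle needs to be cut.

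Less is known about optimal partitions. For segments in the plane, one can decide in polynomial time whether some BSP cuts no segment~\cite{BGO97}. De Berg and Khosravi~\cite{BK12} proved that the same question is NP-hard for auto-partitions. They also showed that using only lines through two fragment endpoints at most doubles the minimum number of cuts. Das and Goodrich~\cite{DG97} proved NP-hardness for the related problem of optimizing linear decision trees for points in $\RR^3$. Regarding height, Arya~\cite{Ar02} showed that for axis-parallel segments and axis-parallel cuts, logarithmic height can force the size up from $O(n)$ to $\Omega(n\log n)$.

\paragraph{Definitions and notations.}
The input is a set $S$ of $n\geq 2$ pairwise disjoint triangles with rational coordinates. The triangles are relatively open, so they may share edges and vertices. No general position is assumed. Fix an open box $B$ that contains their closures.

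A \emph{partition tree} of an open convex set $C\subseteq B$ is a binary tree in which each node $v$ has an open \emph{cell} $C_v$. The cell of the root is $C$. An internal node $v$ has a plane $\pi_v$ that meets $C_v$, and the cells of its children are the two components of $C_v\setminus\pi_v$. The tree is a \emph{BSP of $C$} if no leaf cell meets a triangle. Unless stated otherwise, $C=B$. A \emph{fragment stored at $v$} is a nonempty set $\sigma\cap C_v$, where $\sigma\in S$ and $\sigma\subset\pi_v$. The \emph{size} of a BSP is its number of fragments, and $\opt$ is the minimum size. (Stopping as soon as a cell contains a single piece leads to the same minimum.) BSPs for open segments in the plane are defined in the same way.

A tree can be \emph{restricted} to an open convex subset of its root cell: we make the same cuts, and skip those that miss the current cell. This increases neither size nor height. The \emph{facets} and \emph{vertices} of a cell are those of its closure. Constants in the $O$-notation may depend on $\eps$, and we assume $0<\eps\leq 1$.

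\subsection{Our results}

The main result, proved in Section~\ref{sec:approx}, improves the approximation ratio for \minbsp\ from $O(n)$ to $O(n^\delta)$ for every fixed $\delta>0$.

\begin{theorem} \label{thm:approx}
For every fixed $\eps>0$, given $n$ disjoint triangles in $\RR^3$, a BSP of size $O(\opt^{1+\eps})$ and height $O(\log n)$ can be computed in deterministic polynomial time.
\end{theorem}

Two obstacles stand in the way of dynamic programming. The cells of an optimal BSP may have many facets, and its planes need not belong to any small set that is known in advance. In Section~\ref{sec:balance} we remove the first obstacle with a balancing theorem.

\begin{theorem} \label{thm:balance}
For every $\eps>0$ there is a constant $k$ with the following property. If $S$ has a BSP of size $s$, then it has a BSP of size $O(s^{1+\eps})$ and height $O(\log s)$ in which every cell has at most $k$ facets. Given a BSP of size $s$ with rational planes, one with these size and height bounds can be computed in polynomial time.
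\end{theorem}

Balance also removes the second obstacle. At each node of a balanced tree we can afford to cut every triangle in the cell a few more times. This lets us replace each cut by thin corridors bounded by planes from a set of polynomial size. Inside a corridor the problem is planar.

In Section~\ref{sec:hard} we show that the exact problem is intractable.

\begin{theorem} \label{thm:hard}
Computing a BSP of minimum size is NP-hard, both for disjoint segments in the plane and for disjoint triangles in $\RR^3$.
\end{theorem}

\section{Preliminaries} \label{sec:prelim}

We use the $\eps$-net theorem and the cutting lemma in the following forms.

\begin{lemma}[Haussler and Welzl~\cite{HW87}] \label{lem:net}
Let $0<\eta\leq 1/2$.
\begin{enumerate}\itemsep 0pt
\item[{\rm (i)}] Every finite multiset $X\subset\RR^3$ has a subset of size $O(\eta^{-1}\log\eta^{-1})$ that meets every open halfspace containing more than $\eta|X|$ points of $X$.
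\item[{\rm (ii)}] Every finite family of open halfspaces in $\RR^3$, with nonnegative weights of sum $\omega$, has a subfamily of size $O(\eta^{-1}\log\eta^{-1})$ that covers every point lying in halfspaces of total weight more than $\eta\omega$.
\end{enumerate}
In both cases the subset is called an \emph{$\eta$-net}.
\end{lemma}

\begin{lemma}[Chazelle and Friedman~\cite{CF90}] \label{lem:cutting}
There is a constant $k_1$ such that for any $F$ planes in $\RR^3$, there is an arrangement of at most $k_1$ planes in which every open cell meets at most $F/2$ of the given planes.
\end{lemma}

Indeed, take the planes spanned by the facets of the simplices in a $\frac12$-cutting. We also need the planar bound of Paterson and Yao. We repeat their argument, because our segments may touch or be collinear.

\begin{lemma}[Paterson and Yao~\cite{PY90}] \label{lem:planar}
Given $N\geq 1$ disjoint open segments in an open convex polygon, one can compute in polynomial time a BSP of size $O(N\log 2N)$ in which every cutting line contains an input segment.
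\end{lemma}
\begin{proof}
Process the segments in random order. The line of each segment cuts all current cells that meet the segment. Fix a segment $u$ and one of the two closed rays that extend it. The segments that cross this ray do so at distinct points. The $j$th of them can be split by the line of $u$ only if $u$ precedes all of the first $j$, since cells are convex and a processed segment meets no current cell. This event has probability $1/(j+1)$. The expected number of such events, over all segments and rays, is therefore at most $2N\ln N$. The method of conditional expectations finds an order that attains this bound.
\end{proof}

\paragraph{Atoms.}
Fix a BSP $T$ of size $s$. Its fragments are convex polygons, obtained from the $n$ triangles by $s-n$ splits. A split adds at most four vertices, so the fragments have at most $4s$ vertices in total. Triangulate the closure of each fragment. We call the resulting closed triangles \emph{atoms}. There are at most $2s$ of them, and we \emph{attach} each to the node that stores its fragment.

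\begin{observation} \label{obs:atoms}
Let $v$ be a node of $T$. The atoms attached to nodes in the subtree of $v$ lie in the closure of $C_v$. All other atoms are disjoint from $C_v$.
\end{observation}

The second statement holds because any other atom lies in the plane of a proper ancestor of $v$, or in the closure of a cell disjoint from the open set $C_v$.

For an open convex set $C\subseteq B$, let $m(C)$ be the number of atoms that meet $C$, and let
\[ \Phi(C)=m(C)^{1+\eps} \]
be the \emph{potential} of $C$. At most $m(C)$ triangles of $S$ meet $C$. We never clip the atoms, so each has three vertices throughout.

\section{Balanced partitions} \label{sec:balance}

We first show how to cut out a convex polytope so that the sets outside it are broken into few pieces on average. The argument is a weighted, deterministic version of the Clarkson--Shor analysis of incremental halfspace intersection~\cite{CS89}.

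Let $Q\subset B$ be a $3$-dimensional convex polytope with $H$ facets. Each facet plane bounds an open \emph{outer halfspace} disjoint from $Q$. If we order the outer halfspaces as $G_1,\ldots,G_H$ and cut them off one at a time, we obtain a partition tree of $B$. Its leaf cells are $\intr Q$ and the \emph{caps}
\[ D_j=(B\cap G_j)\setminus(\overline{G_1}\cup\cdots\cup\overline{G_{j-1}}), \qquad j=1,\ldots,H. \]

\begin{lemma} \label{lem:carve}
Let $A$ be a finite family of convex sets disjoint from $\intr Q$. The outer halfspaces can be ordered so that $\sum_j a_j=O(|A|\log^3H)$, where $a_j$ is the number of members of $A$ that meet $D_j$.
\end{lemma}
\begin{proof}
For each $\alpha\in A$, apply Helly's theorem to $\alpha$ and the $H$ open halfspaces whose intersection is $\intr Q$. At most four of these sets already have an empty intersection, and $\alpha$ must be one of them. Hence $\alpha$ is covered by the closures of at most three outer halfspaces. Give one unit of weight to each of these. The total weight is $\omega\leq 3|A|$. If $\alpha$ meets the open set $D_j$, then one of its halfspaces meets $D_j$, and so contains a vertex of $D_j$. Writing $\omega(p)$ for the total weight of the outer halfspaces that contain a point $p$, we have
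\begin{equation} \label{eq:vertices}
a_j\leq\sum_{p\text{ a vertex of }D_j}\omega(p).
\end{equation}

Let $t=\lceil\log_2H\rceil$ and $N_0=\emptyset$. For $1\leq i<t$, let $N_i$ be the union of $N_{i-1}$ and a $2^{-i}$-net for the weighted halfspaces. Let $N_t$ consist of all outer halfspaces. Then $|N_i|=O(i2^i)$ for $1\leq i\leq t$. We cut off the \emph{batches} $N_i\setminus N_{i-1}$ in increasing order of $i$. For a set $N$ of outer halfspaces, let $P(N)=\overline B\setminus\bigcup N$. This polytope contains $Q$ and has at most $|N|+6$ facets, including one for each member of $N$.

Fix $i$ and put $M=|N_i|+6$. We order the $i$th batch from last to first. Suppose that a set $N'$ of $q$ of its members is still unplaced. By Euler's formula, the vertex counts of the facets of $P(N_{i-1}\cup N')$ sum to at most $6M$. So the facet of some member of $N'$ has at most $6M/q$ vertices. Put this member in position $q$, and call its facet the \emph{base} of the corresponding cap.

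The bases in the batch have at most $\sum_{q\leq M}6M/q=O(M\log M)$ vertices in total. Any other vertex of a cap is a vertex of the current polytope that is removed by the cut. It is removed only once, and it is a vertex of $P(N_{i-1})$ or of an earlier base in the batch. The caps of the batch thus have $O(M\log M)=O(i^22^i)$ vertices, counted with multiplicity. Each such vertex $p$ lies in $P(N_{i-1})$, so $\omega(p)\leq 2^{1-i}\omega$. By~\eqref{eq:vertices}, the batch contributes $O(i^2\omega)$ to $\sum_ja_j$. Summing over $i\leq t$ proves the lemma.
\end{proof}

The next lemma is the key step. We go down $T$ until we find a cut that makes a fixed amount of progress. Its cell may be complicated, so we cut out a simple polytope inscribed in that cell instead. The caps may damage a large share of the atoms, but each cap is so light that their total potential is smaller than the gain from the cut.

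\begin{lemma} \label{lem:step}
There are constants $k_0$ and $\rho<1$, depending only on $\eps$, such that every open convex set $C\subseteq B$ has a partition tree with at most $k_0$ cuts whose leaf cells have total potential at most $\rho\,\Phi(C)$.
\end{lemma}
\begin{proof}
Let $r$ be a large constant, to be fixed at the end, and let $\eta=r^{-2/\eps}$. Hidden constants in this proof do not depend on $r$. Let $A$ be the set of atoms that meet $C$, and assume $m=|A|>0$. For a node $u$ of $T$, let $A_u$ be the set of atoms in $A$ attached to nodes in the subtree of $u$. Choose a deepest node $v$ with $|A_v|>(1-1/r)m$. It is internal, since no atom is attached to a leaf.

Let $X$ be the multiset of vertices of the atoms in $A_v$. Let $Q$ be the convex hull of an $\eta$-net for $X$ and four affinely independent points of $C_v$. Then $Q\subset B$ is $3$-dimensional and has $H=O(\eta^{-1}\log\eta^{-1})$ facets. By Observation~\ref{obs:atoms}, $\intr Q\subseteq C_v$, and the atoms in $A\setminus A_v$ are disjoint from $\intr Q$.

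Cut out $Q$ in the order that Lemma~\ref{lem:carve} gives for $A\setminus A_v$, and then cut $\intr Q$ by $\pi_v$. Restrict this tree to $C$. It has at most $H+1$ cuts, and only atoms of $A$ meet its cells.

There are at most two leaf cells in $\intr Q$, and they lie in the cells of distinct children of $v$. By Observation~\ref{obs:atoms} and the choice of $v$, each meets at most $(1-1/r)m$ atoms, and no atom meets both. Their total potential is at most
\begin{equation} \label{eq:gain}
m\cdot\big((1-1/r)m\big)^\eps\leq(1-\eps/r)\,m^{1+\eps}.
\end{equation}

Suppose that the cap $D_j$ meets $a_j$ atoms of $A\setminus A_v$ and $b_j$ atoms of $A_v$. We have $a_j\leq |A\setminus A_v|<m/r$ and $\log H=O(\log r)$, so Lemma~\ref{lem:carve} yields
\[ \sum_ja_j^{1+\eps}\leq(m/r)^\eps\sum_ja_j=O(r^{-1-\eps}\log^3r)\,m^{1+\eps}. \]
An atom of $A_v$ that meets $D_j$ has a vertex in $G_j$. Since $G_j$ misses the net, $b_j\leq\eta|X|\leq 3\eta m$. Hence
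\[ \sum_jb_j^{1+\eps}\leq H(3\eta m)^{1+\eps}=O(\eta^\eps\log\eta^{-1})\,m^{1+\eps}=O(r^{-2}\log r)\,m^{1+\eps}. \]
Since $(a+b)^{1+\eps}\leq 2a^{1+\eps}+2b^{1+\eps}$, the leaf cells in the caps have total potential $O(r^{-1-\eps}\log^3r)\,m^{1+\eps}$. Fix $r$ so large that this is at most $\frac{\eps}{2r}m^{1+\eps}$. Together with~\eqref{eq:gain}, this proves the lemma with $\rho=1-\eps/(2r)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:balance}.}
Let $T$ be the given BSP. Choose an integer $t$ with $2^{k_1}\rho^t\leq 1/2$. We build a new tree $T'$ in rounds, starting from $B$. In each round, every leaf cell $C$ with $m(C)>0$ is refined as follows.
\begin{enumerate}\itemsep 0pt
\item[(a)] Apply Lemma~\ref{lem:step} to $C$, then to each resulting cell, and so on, for $t$ levels.
\item[(b)] For each resulting cell, apply Lemma~\ref{lem:cutting} to its facet planes, and cut the cell by all planes of the arrangement obtained.
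\end{enumerate}

Step~(b) splits a cell into at most $2^{k_1}$ parts, so a round reduces the total potential of the leaves by a factor of at least $2$. The initial potential is at most $(2s)^{1+\eps}$. After $O(\log s)$ rounds it is less than $1$, and then no leaf cell meets an atom. Thus $T'$ is a BSP of height $O(\log s)$. Refining $C$ creates $O(1)$ nodes, whose cells each meet at most $m(C)\leq\Phi(C)$ atoms. Summing a geometric series over the rounds gives
\begin{equation} \label{eq:sum}
\sum_{v\in T'}m(C_v)=O(s^{1+\eps}).
\end{equation}
A node $v$ stores at most $m(C_v)$ fragments, so the size of $T'$ is $O(s^{1+\eps})$.

Next we count facets. Put $F_0=tk_0+2k_1+6$, and suppose that $C$ has at most $F_0$ facets, as $B$ does. A cut adds at most one facet, so the cells created in~(a) have at most $F_0+tk_0$ facets. At the end of~(b), a facet lies on one of the new planes, or on an old facet plane that meets the corresponding open cell of the arrangement. So each leaf has at most $k_1+(F_0+tk_0)/2\leq F_0$ facets. By induction, every cell of $T'$ has at most $k=F_0+tk_0+k_1$ facets.

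For the algorithmic statement, omit~(b), which is needed only for the facet bound. All nets have constant size and can be found by exhaustive search. Fix the four auxiliary rational points once for each cell of $T$. Every plane of $T'$ is then a plane of $T$, or is spanned by auxiliary points and vertices of atoms. Hence all numbers have polynomial bit length.
\qed

\section{The approximation algorithm} \label{sec:approx}

Let $\Pi$ consist of the facet planes of $B$, the plane of each triangle, and, for each edge of a triangle, the plane through that edge orthogonal to the triangle. Let $V$ be the set of vertices of the arrangement of $\Pi$ that lie in $\overline B$. A plane is \emph{canonical} if it is spanned by three points of $V$, and an open halfspace is canonical if its boundary is. We have $|V|=O(n^3)$, so there are $O(n^9)$ canonical planes.

A \emph{corridor} is a set $W=B\cap\{g>0>g'\}$, where $g$ and $g'$ are affine functions such that no point $p\in V$ satisfies $g(p)>0>g'(p)$. Corridors have BSPs of near-linear size.

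\begin{lemma} \label{lem:corridor}
Given a corridor $W$ and $N$ triangles of $S$, one can compute in polynomial time a BSP of $W$ for these triangles of size $O(N\log n)$.
\end{lemma}
\begin{proof}
Let $f=g+g'$ and $\pi=\{f=0\}$.

\medskip\noindent
\emph{Claim.} If a relatively open convex polygon $\varphi\subset B$ with vertices in $V$ meets $W$, then $f$ takes both signs on $\varphi$, and $\varphi$ meets $W\cap\pi$.

\medskip
Let $x\in\varphi\cap W$. Some vertex $p$ of $\varphi$ has $g(p)>0$. Then $g'(p)\geq 0$, and so $f(p)>0$. Likewise, some vertex $p'$ has $g'(p')<0$ and $f(p')<0$. This proves the first assertion. If $f(x)=0$, the second is immediate. If $f(x)<0$, the open segment $xp$ lies in $\varphi$ and contains a point $y$ with $f(y)=0$. Since $g(y)>0$, we get $g'(y)<0$ and $y\in W$. The case $f(x)>0$ is symmetric, with $p'$ in place of $p$. This proves the claim.

Discard the triangles that miss $W$. If any remain, the claim shows that $\pi$ is a plane that crosses each of them. Their \emph{traces} in $W\cap\pi$ are nonempty disjoint open segments. Apply Lemma~\ref{lem:planar} to the traces, and replace each cutting line by the plane of a triangle whose trace it contains. This plane meets $\pi$ exactly in that line. We obtain a partition tree of $W$ whose cells meet $\pi$ in the cells of the planar BSP.

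Each cell has the form $W\cap C$, where $C$ is an intersection of open halfspaces bounded by planes of $\Pi$. For a triangle $\sigma$, the set $\sigma\cap C$ is empty or is a relatively open convex polygon with vertices in $V$. By the claim, $\sigma$ meets a cell only if its trace meets the corresponding planar cell. So no leaf cell meets any of the $N$ triangles, and every fragment contains a planar fragment. The size bound follows from Lemma~\ref{lem:planar}.
\end{proof}

The next lemma allows us to simulate an arbitrary cut by at most four canonical planes, with only corridors between them. De Berg and Khosravi~\cite{BK12} use a replacement of this kind in the plane, with lines that depend on the earlier cuts.

\begin{lemma} \label{lem:snap}
Every nonconstant affine function $g$ is a sum $g_1+\cdots+g_q$ of $q\leq 4$ affine functions whose zero sets are canonical planes and which satisfy $g_i(p)g_j(p)\geq 0$ for all $i,j$ and all $p\in V$.
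\end{lemma}
\begin{proof}
Consider the affine functions $f$ such that, for all $p\in V$, we have $f(p)\geq 0$ if $g(p)\geq 0$, and $f(p)\leq 0$ if $g(p)\leq 0$. They form a polyhedral cone in a $4$-dimensional space. The cone contains $g$, and it is pointed because $V$ affinely spans $\RR^3$. By Carath\'eodory's theorem, $g$ is a sum of at most four nonzero functions on extreme rays. Each of them satisfies three linearly independent constraints with equality, so it vanishes at three noncollinear points of $V$. The sign condition holds for any two members of the cone.
\end{proof}

We now run a dynamic program over cells of bounded complexity, as in~\cite{AS98,AHW19}. In our version, a subproblem may be passed to a larger cell with a shorter description. Let $k$ be the constant in Theorem~\ref{thm:balance}. Since $\opt=O(n^2)$, that theorem gives a height bound $h=O(\log n)$ for $s=\opt$.

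\bigskip
\noindent{\bf Algorithm 1.}
\begin{itemize}\itemsep 1pt
\item[] {\sc Step 1:} List the family $\CC$ of all intersections of $B$ with at most $4k+4$ canonical halfspaces. It includes $B$ and the empty set.
\item[] {\sc Step 2:} For each $C\in\CC$ that meets no triangle, let $T_0(C)$ be a single leaf. For each other $C\in\CC$ that lies in a corridor defined by two canonical halfspaces, apply Lemma~\ref{lem:corridor} to the triangles that meet $C$, and let $T_0(C)$ be the restriction of the result to $C$. In all remaining cases, $T_0(C)$ is undefined.
\item[] {\sc Step 3:} For $i=1,\ldots,4h$ and each $C\in\CC$, let $T_i(C)$ be a smallest BSP among those of the following candidates that are defined. One candidate is $T_{i-1}(C)$. For the others, choose a canonical plane and sets $C^+,C^-\in\CC$ that contain the parts of $C$ on its two open sides. Cut $C$ by this plane, and continue with the restrictions of $T_{i-1}(C^+)$ and $T_{i-1}(C^-)$.
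\item[] {\sc Step 4:} Balance $T_{4h}(B)$ using Theorem~\ref{thm:balance}, and output the result.
\end{itemize}

\paragraph{Algorithm analysis.}
Every tree $T_i(C)$ that is defined is a BSP of $C$. Its planes are canonical or belong to $\Pi$, and it has at most $2^in^{O(1)}=n^{O(1)}$ nodes. Since $|\CC|=n^{O(k)}$, the running time is polynomial for fixed $\eps$.

To bound the size, take the atoms of an optimal BSP, and let $T'$ be the tree constructed from it in the proof of Theorem~\ref{thm:balance}, with step~(b) included. For each plane $\{g=0\}$ of $T'$, fix one decomposition from Lemma~\ref{lem:snap}. For $G=\{g>0\}$ put $\widehat G=\bigcap_j\{g_j>0\}$, and for $G=\{g<0\}$ put $\widehat G=\bigcap_j\{g_j<0\}$. In both cases $\widehat G\subseteq G$.

For a node $v$ of $T'$, let $\GG_v$ be the set of inner open halfspaces of those facets of $C_v$ that do not lie on $\partial B$. Then $|\GG_v|\leq k$ and $C_v=B\cap\bigcap\GG_v$. Define
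\[ \widehat C_v=B\cap\bigcap_{G\in\GG_v}\widehat G\ \subseteq\ C_v . \]
This set is defined by at most $4k$ canonical halfspaces. If $u$ is the child of $v$ on the side $G$ of $\pi_v$, then $\GG_u\subseteq\GG_v\cup\{G\}$, and so
\begin{equation} \label{eq:child}
\widehat C_v\cap\widehat G\subseteq\widehat C_u .
\end{equation}

\medskip\noindent
\emph{Claim.} There is a constant $c$ such that if the subtree of $v$ in $T'$ has height at most $i\leq h$, then $T_{4i}(\widehat C_v)$ is defined and has size at most $c\log n\cdot\sum_um(C_u)$, where $u$ ranges over this subtree.

\medskip
We use induction on $i$. If $v$ is a leaf, then $\widehat C_v$ meets no triangle, and the claim holds. Otherwise, let $g=g_1+\cdots+g_q$ be the decomposition for $\pi_v$. Cut $\widehat C_v$ by $\{g_1=0\}$. On its positive side, cut successively by $\{g_2=0\},\ldots,\{g_q=0\}$, always continuing in the positive part. On its negative side do the same, always continuing in the negative part. This tree has height at most $4$ and at most seven cuts, and all its cells belong to $\CC$.

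At most $m(C_v)$ triangles meet $\widehat C_v$, so each of these cuts stores at most $m(C_v)$ fragments. The two leaves in which all $g_j$ have the same sign are covered by~\eqref{eq:child} and the induction hypothesis. There are at most six other leaves, and each lies in $B\cap\{g_j>0>g_{j'}\}$ for some $j,j'$. By Lemma~\ref{lem:snap} this set is a corridor, so {\sc Step~2} provides a BSP of size $O(m(C_v)\log n)$ for the leaf. Four iterations of {\sc Step~3} find this combination or a smaller one, which proves the claim.

At the root, $\widehat C_v=B$. By~\eqref{eq:sum}, the size of $T_{4h}(B)$ is $O(\opt^{1+\eps}\log n)$. The output therefore has height $O(\log n)$ and size $O\big((\opt^{1+\eps}\log n)^{1+\eps}\big)$. Since $n\leq\opt$, running the algorithm with $\eps/4$ in place of $\eps$ proves Theorem~\ref{thm:approx}.
\qed

\section{NP-hardness} \label{sec:hard}

We work in the plane until the end of the section. A \emph{cut point} of a BSP is a point where a cutting line crosses an input segment inside the cell being cut. The size equals the number of segments plus the number of cut points. The following fact is immediate by induction from the root.

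\begin{observation} \label{obs:uncut}
If an open subsegment of an input segment contains no cut point and meets a cell, then it is contained in that cell.
\end{observation}

We reduce from Vertex Cover in planar graphs of maximum degree $3$, which is NP-hard~\cite{GJ77}. Write $\tau(\Gamma)$ for the minimum size of a vertex cover of a graph $\Gamma$. We first draw the graph as a system of segments, and then thicken each segment into a narrow strip that holds a flattened gadget. Thickening and anisotropic scaling were used by Dumitrescu and T\'oth~\cite{DT23} in a hardness proof for observation routes.

A \emph{diagram} is a sequence of segments in a rectangle, called \emph{walls}, in which each wall is a chord of a face formed by the earlier walls. Each wall has a designated \emph{upper} side. We require that all endpoints be distinct, and that whenever a wall $c$ ends on an earlier wall $e$, it arrive from the upper side of $e$. Such an endpoint is a \emph{junction}, denoted $(e,c)$. The \emph{junction graph} has the walls as vertices and the junctions as edges.

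\begin{lemma} \label{lem:diagram}
Given a planar graph $\Gamma_0$ of maximum degree $3$, one can construct in polynomial time a diagram and a subgraph $\Gamma$ of its junction graph that arises from $\Gamma_0$ by subdividing each edge an even number of times.
\end{lemma}
\begin{proof}
For a parameter $q$ and all integers $i,j$ with $j\geq 0$, $|i|+j\leq 2q$, and $i+j$ even, consider the line
\[ \ell_{i,j}:\quad y=x^2-(x-i)^2+j/2 . \]
Insert these lines into a large rectangle, in increasing order of $j$ and then of $i$. Each line cuts only the face above all earlier lines, which it meets at $x=i$. Upper sides have their usual meaning. The lines with $j=0$ are tangents of a parabola, so no three are concurrent. For $j\geq 1$, the line $\ell_{i,j}$ meets $\ell_{i\pm1,j-1}$ at $x=i\pm3/4$, where $y=x^2+j/2-9/16$. These two points lie strictly above all other lines with second index at most $j$, so they are the endpoints of the wall on $\ell_{i,j}$. We thus have a diagram whose junction graph contains a square grid of side $\Omega(q)$.

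For polynomially large $q$, a subdivision of $\Gamma_0$ can be found in this grid in polynomial time~\cite{Va81}. If an edge is subdivided an odd number of times, choose a junction $(e,c)$ on its path. Append a short wall $w$, with an arbitrary upper side, that cuts off the corner lying above both $e$ and $c$. Replace the edge $ec$ by the path $e,w,c$.
\end{proof}

Regard the walls outside $\Gamma$ as isolated vertices of $\Gamma$. Let $E$ be the edge set of $\Gamma$, and let $K$ be one more than the total number of its vertices and edges. We construct a set of segments in three stages.

\smallskip\noindent\textbf{Stage 1 (coordinates).}
Identify each wall $w$ affinely with $[-3,L+1]\times\{0\}$. Here $L\geq 10$ is so large that all junctions in the interior of a wall have abscissae in $(3,L-3)$. Measure the ordinate orthogonally to $w$, toward its upper side, in units of $\mu$ times the length of $w$. The parameter $\mu>0$ is small, and $\gamma=\mu^2$. In this section, asymptotic notation refers to $\mu\to0$. The hidden constants depend on the diagram and have polynomial bit length, so a rational $\mu$ of polynomial bit length suffices. Call $y=0$ the \emph{low line} and $y=x$ the \emph{high line} of $w$.

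\smallskip\noindent\textbf{Stage 2 (vertices).}
In the coordinates of each wall, place the following segments, where $i=1,\ldots,K$:
\begin{itemize}\itemsep 0pt
\item $K$ \emph{upper strands}, from $(-1,\,i\gamma/K)$ to $(1,\,L+i\gamma/K)$;
\item $K$ \emph{lower strands}, from $(0,\,-i\gamma/K)$ to $(L,\,-1-i\gamma/K)$;
\item one \emph{toll}, from $(2,\gamma)$ to $(2,3L)$.
\end{itemize}
Both the low line and the high line separate the upper strands from the lower strands. Only the high line crosses the toll.

\smallskip\noindent\textbf{Stage 3 (edges).}
For each junction $(e,c)\in E$, located at a point $J$, add one \emph{needle}. Let $J'$ be the point where the high line of $e$ meets $c$, and let $M$ be the midpoint of $JJ'$. In the coordinates of $c$, the \emph{tip} of the needle is $(-\frac12,-\frac1{4L})$ if $J$ is the left end of $c$, and $(L-2,-\frac1{4L})$ if $J$ is the right end. We call it the left or right needle of $c$ accordingly. The needle runs from its tip through $M$, and ends at ordinate $-1/L$ in the coordinates of $e$.

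\smallskip
In the coordinates of $c$, the needle has slope of absolute value $\Theta(1)$ and ordinates between $-\frac1{4L}$ and $O(\mu)$. In the coordinates of $e$, it is almost vertical: at bounded ordinates its abscissa is $x_J+O(\mu)$, where $x_J>3$ is the abscissa of $J$. Its tip has ordinate $\Omega(1/\mu)$ there, and its other end lies above the lower strands of $e$. All the segments are therefore disjoint.

\begin{lemma} \label{lem:reduction}
The minimum number of cut points in a BSP for these segments is $|E|+\tau(\Gamma)$.
\end{lemma}
\begin{proof}
\emph{Lower bound.} It suffices to consider a BSP with fewer than $K$ cut points. For each wall $w$, choose an uncut upper strand and an uncut lower strand. Let $D_w$ be the deepest cell that contains both, and let $\ell_w$ be the line that cuts it. This line weakly separates the two strands. Their abscissa ranges overlap, so $\ell_w$ has an equation $y=\alpha x+\beta$ in the coordinates of $w$, with
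\begin{equation} \label{eq:line}
\beta\geq-\gamma,\qquad \beta-\alpha\leq\gamma,\qquad \alpha+\beta\leq L+\gamma .
\end{equation}
In particular, $\alpha$ and $\beta$ are bounded, $\alpha\geq-2\gamma$, and $2\alpha+\beta\leq 2L+3\gamma<3L$.

The triangle with vertices $(-1,0)$, $(1,L)$, $(L,-1)$ contains in its interior the point $(2,1)$ of the toll, both positions for needle tips, and all junctions in the interior of $w$. By convexity, $D_w$ contains neighborhoods of these points, of size independent of $\mu$ in the coordinates of $w$. If the toll of $w$ is uncut, then it lies in $D_w$ by Observation~\ref{obs:uncut}, so $\ell_w$ must pass below it. Then $2\alpha+\beta\leq\gamma$, and~\eqref{eq:line} gives
\begin{equation} \label{eq:flat}
|\alpha|,|\beta|\leq 2\gamma .
\end{equation}

Consider the needle of $(e,c)$. It meets $D_e$, and by~\eqref{eq:line} it crosses $\ell_e$. So it has a cut point, by Observation~\ref{obs:uncut}. Suppose that the tolls of both $e$ and $c$ are uncut. By~\eqref{eq:flat}, $\ell_e$ crosses the needle at a point $X$ of ordinate $O(\gamma)$ in the coordinates of $e$. This point lies in $D_e$, so it is a cut point. Also by~\eqref{eq:flat}, $\ell_c$ crosses the needle at a point $Y$ within distance $O(\mu^2)$ of $M$. The ordinate of $Y$ in the coordinates of $e$ is $x_J/2+O(\mu)>1$, so $Y$ lies between $X$ and the tip. The open subsegment from $X$ to the tip meets $D_c$ and crosses $\ell_c$. Hence it contains a second cut point.

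Let $U$ be the set of walls whose tolls are cut, and let $b$ be the number of edges not covered by $U$. We have found $|E|+|U|+b\geq|E|+\tau(\Gamma)$ cut points.

\medskip\noindent
\emph{Upper bound.} Let $U$ be a minimum vertex cover. Make the cuts of the diagram in order, using the high line for walls in $U$ and the low line for the others. Each wall moves by $O(\mu)$, so the junctions and faces persist.

The cut for $w$ crosses its toll exactly when $w\in U$, and it crosses the needle of each edge $(w,c)$ once. It does not cross the needle of an edge $(e,w)$. Indeed, the high line of $w$ misses this needle. If the low line is used, then $e\in U$, so the cut stops at $J'$ before it reaches $M$. The lower strands of a wall on which $w$ ends lie beyond the end of the cut. All remaining segments, other than the strands of $w$, are at distance $\Omega(1)$ from it. So far there are $|E|+|U|$ cut points, and we show that no more are needed.

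Assign the strands and toll pieces to their own wall. For the needle of $(e,c)$, assign the \emph{tail} below the cut for $e$ to $e$, and the rest to $c$. The pieces assigned to a wall satisfy $|y|<4L$ in its coordinates. In each face, process the bounding walls from latest to earliest. For a wall $w$, cut off a strip along $w$ by whichever of the lines $y=\pm4L$ is on the side of the face. The pieces assigned to later walls have already been removed. Those assigned to an earlier wall $e$ come close to the strip only at a junction $(e,w)$. There they lie below the cut for $e$, and hence outside the face. So the new cut crosses no piece, and the strip contains exactly the pieces of the face that are assigned to $w$.

A strip below the cut for $w$ can contain lower strands, tails, a piece of the toll, and needles of $w$. The lines of the lower strands pass above the left needle and below the tails, the toll, and the right needle. Cut along these lines. The remaining pieces have disjoint abscissa ranges, so we separate them by lines $x=\text{const}$ and cut along each.

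A strip above the cut for $w$ can contain upper strands, the toll or a piece of it, and the left needle of $w$. The line $x=3/2$ separates the toll from the others, and we cut along the toll. The line of the left needle passes below the upper strands. We cut along it, and finally along the upper strands, which are parallel.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:hard}.}
Subdividing an edge twice increases $\tau$ by exactly $1$. Thus $\tau(\Gamma)$ determines $\tau(\Gamma_0)$, and the planar case follows from Lemmas~\ref{lem:diagram} and~\ref{lem:reduction}.

For $\RR^3$, place the segments in the plane $z=1$, and join each to the origin to form a relatively open triangle. Replacing the lines of a planar BSP by planes through the origin gives a BSP of the same size for the triangles. Conversely, intersect a BSP for the triangles with a generic plane $z=t$, $0<t<1$. The result is a BSP of no larger size for a scaled copy of the segments. So the two instances have the same optimum.
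\qed

\section{Concluding remarks} \label{sec:conclusion}

The exponent in the running time of Algorithm~1 grows rapidly as $\eps\to0$, and Theorem~\ref{thm:hard} concerns only exact solutions. Several questions remain.

\begin{enumerate}\itemsep 1pt
\item Does \minbsp\ admit a polylogarithmic approximation in polynomial time? Is it APX-hard?
\item Can the factor $s^\eps$ in Theorem~\ref{thm:balance} be replaced by a power of $\log s$?
\item Lemmas~\ref{lem:carve} and~\ref{lem:step} rely on the linear complexity of $3$-polytopes. Do Theorems~\ref{thm:approx} and~\ref{thm:balance} extend to disjoint $(d-1)$-simplices in $\RR^d$ for $d\geq 4$?
\item Can the guarantee of Theorem~\ref{thm:approx} be achieved in time $f(\eps)\,n^{O(1)}$, with an exponent independent of $\eps$?
\end{enumerate}

\end{document}
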